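\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\def\Tr{\mathrm{Tr}}
\def\O{{\mathcal O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Integral symplectic embeddings of inertia groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction and notation}

This paper is about when a finite group of symplectic matrices over an
$\ell$-adic field is isomorphic to a group of integral symplectic
matrices of the same size. The question comes from the semistable
reduction of abelian varieties \cite{SZAl}. There the groups are
{\em inertia groups} for a prime $p\ne\ell$, that is, extensions of a
cyclic $p'$-group by a finite $p$-group. Silverberg and Zarhin showed in
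\cite{SZcomp} that an inertia subgroup of $\Sp_{2d}(\Q_\ell)$ need not
be conjugate in $\GL_{2d}(\Q_\ell)$ to a subgroup of
$\Sp_{2d}(\Z_\ell)$. In \cite{SZ} they proved that an abstract embedding
exists when $\ell\ge5$, the field is unramified over $\Q_\ell$, and the
group has a normal $\ell$-complement and cyclic Sylow
$\ell$-subgroups.\footnote{References to \cite{SZ} are to the arXiv
version. The journal version adds a discussion of small $\ell$, which we
have not been able to consult.}

For odd $\ell$ we remove the restrictions on $\ell$, on the
ramification, and on the Sylow subgroups. For $\ell=2$ we find exactly
the fields over which the resulting statement is true. We also decide
the question for inertia groups, for every $p$, $\ell$ and field, and
for the class of all finite groups when $\ell$ is odd.

We fix a prime $\ell$ and a finite extension $K$ of $\Q_\ell$, with ring
of integers $\O_K$, uniformizer $\pi$, and residue field $k$ of order
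$q$. Let $e$ be the ramification index of $K/\Q_\ell$, and let $2^a$ be
the largest power of $2$ dividing $e$. Write $\zeta_n$ for a primitive
$n$-th root of unity and put $K_n^+=K(\zeta_n+\zeta_n^{-1})$. Call $K$
{\em exceptional} if
$$\ell=2\quad\text{and}\quad K^+_{2^{a+2}}/K\ \text{ is unramified.}$$
For example, $\Q_2$ and $\Q_2(\sqrt2)$ are exceptional, and no field
containing $\sqrt{-1}$ is. Except in Theorem \ref{conj} and
\S\ref{conjproof}, $G=H\rtimes L$, where $H$ is any finite $\ell'$-group
and $L$ is any finite $\ell$-group.

\begin{thm}[Embedding Theorem]
\label{embed}
Suppose that $G$ embeds in $\Sp_{2d}(K)$. If $K$ is not exceptional (in
particular, if $\ell$ is odd), or if $2^{a+3}\nmid\#G$, then $G$ embeds
in $\Sp_{2d}(\O_K)$.
\end{thm}

This is sharp: over every exceptional field there is a counterexample
that is a metacyclic inertia group of order $2^{a+3}p$, for some odd
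prime $p$ (see \S\ref{inertiaproof}).

\begin{thm}[Inertia Theorem]
\label{inertia}
For a prime $p\ne\ell$ the following are equivalent:
\begin{enumerate}
\item[(i)] for some $d$, some inertia group for $p$ embeds in
$\Sp_{2d}(K)$ but not in $\Sp_{2d}(\O_K)$;
\item[(ii)] $\ell=2$, $[K_p^+:K]$ is a power of $2$, and
$K^+_{2^{a+2}}\subseteq K_p^+$.
\end{enumerate}
For $K=\Q_\ell$, condition {\rm(ii)} says that $\ell=2$ and $p$ divides
a Fermat number $2^{2^n}+1$.
\end{thm}

Thus the non-abelian group $C_3\rtimes C_8$ embeds in $\Sp_4(\Q_2)$ and
not in $\Sp_4(\Z_2)$; this is the first case of the construction in
\S\ref{inertiaproof}. The next result says when the normal
$\ell$-complement can be dispensed with.

\begin{thm}[Conjugacy Theorem]
\label{conj}
For odd $\ell$ the following are equivalent:
\begin{enumerate}
\item[(i)] for all $d$, every finite subgroup of $\Sp_{2d}(K)$ is
conjugate in $\GL_{2d}(K)$ to a subgroup of $\Sp_{2d}(\O_K)$;
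\item[(ii)] for all $d$, every finite solvable subgroup of $\Sp_{2d}(K)$
embeds in $\Sp_{2d}(\O_K)$;
\item[(iii)] $2^a$ does not divide $\ell-1$.
\end{enumerate}
\end{thm}

We leave open the case of groups without a normal $2$-complement over
non-exceptional $2$-adic fields.

By a {\em $*$-algebra} we mean a finite \'etale $K$-algebra $M$ with a
$K$-linear involution $u\mapsto\bar u$ whose fixed algebra $M_0$ is a
field. So $M$ is $M_0$, a quadratic extension of $M_0$, or
$M_0\times M_0$. Let $\O_M$ be its maximal order and $k_M$ the quotient
of $\O_M$ by its radical. Call $M$ {\em unitary} if the involution is
non-trivial on $k_M$, i.e., if $M$ is $M_0\times M_0$ or the unramified
quadratic extension of $M_0$. In that case every unit of $\O_{M_0}$ is
$u\bar u$ for some $u\in\O_M^*$, and some $\theta\in\O_M^*$ satisfies
$\bar\theta=-\theta$.

Since $\ell\nmid\#H$, the ring $\O_K[H]$ is a product of matrix rings,
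of sizes prime to $\ell$, over rings of integers of unramified
extensions of $K$ (cf.\ \S15.5 of \cite{SerreRep}). Inversion in $H$
gives it an involution. The following result generalizes the Extension
Theorem of \cite{SZ}. Without the form it is a version of the classical
coprime extension theorem (Corollary 8.16 of \cite{Isaacs}), whose
determinant argument we use.

\begin{thm}[Extension Theorem]
\label{extend}
Let $\Lambda=\End_{\O_E}(P)$, with $P=\O_E^m$, be a direct factor of
$\O_K[H]$ that is stable under $G$ and under the involution. Suppose
that $E$ is a $*$-algebra. Then the action of $H$ on $P$ extends to a
semilinear action of $G$, and there is a perfect sesquilinear form
$f:P\times P\to\O_E$ such that
$$f(y,x)=\varepsilon\overline{f(x,y)},\qquad
f(gx,gy)=g(f(x,y))\quad\forall g\in G.$$
Here $\varepsilon=\pm1$, and $\varepsilon=1$ unless $\ell$ is odd and
$E=E_0$.
\end{thm}

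\section{Proof of the Extension Theorem}

If $\ell=2$ and $E=E_0$, then $\Lambda$ belongs to real irreducible
characters of a group of odd order. So $P=\O_K$ is the trivial module
and the theorem is clear. We may therefore assume that $E$ is unitary,
or that $E=E_0$ and $\ell$ is odd.

Every $\Lambda$-module that is free of rank $m$ over $\O_E$ is
isomorphic to $P$. Applying this to the conjugate dual of $P$, we see
that the $H$-invariant sesquilinear forms on $P$ make up a free
$\O_E$-module of rank one, whose generators are perfect. Conjugate
transposition is a semilinear involution of this module. If $E$ is
unitary it fixes a generator, by Galois descent, and if $E=E_0$ it is
$\pm1$. This gives $f$ and $\varepsilon$.

Applying the same remark to the twist of $P$ by $g\in L$, we get a
$g$-semilinear automorphism $A_g$ of $P$, unique up to $\O_E^*$, with
$A_g\eta A_g^{-1}=g\eta g^{-1}$ on $P$ for all $\eta\in H$. Then
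$$f(A_gx,A_gy)=\lambda_g\,g(f(x,y))\quad\text{with }
\lambda_g\in\O_{E_0}^*.$$
If $E$ is unitary, $\lambda_g$ is the norm of a unit. If $E=E_0$, then
$g\mapsto\lambda_g$ induces a homomorphism from $L$ to
$\O_E^*/\O_E^{*2}$, a group of order $2$, so $\lambda_g$ is a square. In
both cases we can rescale $A_g$ so that $\lambda_g=1$.

Now $A_gA_{g'}=c(g,g')A_{gg'}$ for a $2$-cocycle $c$ with values in
$C=\{u\in\O_E^*\mid u\bar u=1\}$. Its class is killed by $\#L$. If
$E=E_0$ then $C=\{\pm1\}$, so the class is trivial. If $E$ is unitary,
choose a generator $x$ of $\bigwedge^mP$ of length $1$ for the form
induced by $f$. Then $A_gx=d_gx$ with $d_g\in C$, and $c^m$ is the
coboundary of $(d_g)$. As $\ell\nmid m$, the class is again trivial.
After multiplying the $A_g$ by elements of $C$, the map $g\mapsto A_g$
is a homomorphism, and $\eta g\mapsto\eta A_g$ is the required action.

\section{Lemmas for the Embedding Theorem}

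If $T$ is a lattice in a symplectic $K$-space $(V,b)$, put
$T^\#=\{x\in V\mid b(x,T)\subseteq\O_K\}$, and call $T$ {\em self-dual}
if $T=T^\#$. The study of $T^\#/T$ is a standard technique, and the
first lemma is well known; see \S4 of \cite{BT}.

\begin{lem}
\label{between}
Let $J$ be a group of isometries of $(V,b)$ that stabilizes a self-dual
lattice $T_1$ and a lattice $T\subseteq T^\#$. Then $J$ stabilizes a
self-dual lattice between $T$ and $T^\#$.
\end{lem}

\begin{proof}
The dual of $T+(T_1\cap T^\#)$ is $T^\#\cap(T_1+T)=T+(T_1\cap T^\#)$.
\end{proof}

Let $L$ act on a $*$-algebra $M$ by $K$-automorphisms that commute with
the involution, transitively on the simple factors. An
{\em $(M,L)$-space} is a finitely generated $M$-module $U$ with a
semilinear action of $L$; it is free over $M$. A lattice in $U$ is
{\em stable} if $\O_M$ and $L$ preserve it. A $K$-bilinear form $b$ on
$U$ is {\em compatible} if it is non-degenerate and $L$-invariant and
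$b(ux,y)=b(x,\bar uy)$ for $u\in M$. Equivalently,
$b=\Tr_{M/K}\circ h$ for a non-degenerate sesquilinear form $h$ with
$h(gx,gy)=g(h(x,y))$. Call $U$ {\em integral} if it has a stable lattice
that is self-dual for some compatible alternating form.

Given a compatible alternating form $b$ and a stable lattice $T$, put
$$\delta_M(T)=\mathrm{ord}_K(\det b|_T)/\dim_kk_M.$$
Suppose $M$ is unitary. Fix a simple factor $M_1$ of $M$, and let $v$ be
the normalized valuation of $M_1$, viewed as a function on $M$. If $U$
has rank $r$ and $\mathfrak D$ is the different of $M_1/K$, then
\begin{equation}
\label{delta}
\delta_M(T)=v(\det h|_T)+r\,v(\mathfrak D).
\end{equation}

\begin{lem}
\label{parity}
The number $\delta_M(T)$ is an integer whose parity does not depend on
the stable lattice $T$. It is even if and only if some stable lattice is
self-dual for $b$. It is even if $M$ is not unitary.
\end{lem}

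\begin{proof}
Let $\mathfrak r$ be the radical of $\O_M$. Since $L$ is an
$\ell$-group, a non-zero finite $\O_M$-module with a semilinear
$L$-action contains an $L$-fixed $x\ne0$ killed by $\mathfrak r$. By
transitivity $\O_Mx\cong k_M$. So the $\O_K$-length of such a module is
divisible by $\dim_kk_M$, and changing $T$ changes $\delta_M(T)$ by an
even integer.

Take $T$ maximal among the stable lattices with $T\subseteq T^\#$. Then
$X=T^\#/T$ has a non-degenerate alternating pairing into $K/\O_K$, and
no non-zero totally isotropic stable submodule. If $\mathfrak r^nX=0$
with $n\ge2$, then $\mathfrak r^{n-1}X$ is totally isotropic. Hence
$\mathfrak rX=0$, and we may view the pairing $\langle\,,\rangle$ as
$k$-valued. Suppose $X\ne0$, and take an $L$-fixed $x\ne0$ in $X$. It
suffices to show that $M$ is unitary and $X=k_Mx$.

If the involution is trivial on $k_M$, then
$\langle ux,u'x\rangle=\langle uu'x,x\rangle$. For odd $\ell$ this is
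zero because it is symmetric in $u,u'$. For $\ell=2$ it is zero because
$uu'$ is a square. So $k_Mx$ is totally isotropic, which is impossible.
Thus $M$ is unitary.

Write $\langle\,,\rangle=\Tr_{k_M/k}\circ h'$ with $h'$ skew-hermitian.
Then $h'(x,x)$ is a non-zero element of the field $k_M^L$, so $X$ is the
orthogonal sum of $k_Mx$ and a stable submodule $X'$. If $X'\ne0$, take
an $L$-fixed $y\ne0$ in $X'$. There is $u\in k_M^L$ with
$u\bar u=-h'(x,x)/h'(y,y)$. Indeed, either the involution is non-trivial
on the finite field $k_M^L$, or $\ell=2$ and every element is a square.
Then $k_M(x+uy)$ is stable and totally isotropic, a contradiction.
\end{proof}

For the next result, let $E$ be a $*$-algebra that is unramified over
$K$. Let $U$ be a simple $(E,L)$-space on which $L$ acts faithfully,
with a compatible alternating form $b$. Let $L_0$ be the kernel of the
action of $L$ on $E$, and let $A$ be maximal among the abelian subgroups
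of $L_0$ that are normal in $L$. The \'etale algebra
$M=E[A]\subseteq\End_K(U)$ carries the adjoint involution, which extends
that of $E$ and inverts $A$.

\begin{prop}
\label{key}
Suppose that $M$ is a $*$-algebra and that the $(E,L)$-space $U$ is not
integral. Then:
\begin{enumerate}
\item[(i)] $K$ is exceptional, $\#L\ge2^{a+3}$, $E$ is unitary, and
$K^+_{2^{a+2}}\subseteq E_0$;
\item[(ii)] $U$ has rank at least $2$ over $E$, and $-1\in L_0$;
\item[(iii)] if $L$ is cyclic, some element of $L$ acts on $E$ as the
involution.
\end{enumerate}
\end{prop}

\begin{proof}
{\em Step 1.} We begin as in Roquette's treatment of nilpotent groups
\cite{Roq}. The centralizer of $A$ in $L_0$ is $A$, since otherwise its
image in $L/A$ would contain a non-trivial central element and $A$ would
not be maximal. So $\Gamma=L/A$ acts faithfully on $M$. It is transitive
on the simple factors because $U$ is simple, and $M$ is a Galois algebra
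with group $\Gamma$ over the field $F=M^\Gamma$. As the involution
inverts $A$, the group $A$ embeds in each simple factor of $M$, and is
cyclic.

The algebra generated by $M$ and $L$ is a crossed product of $M/F$ with
factor set in $A$, and $U$ is its simple module. The rank $r$ of $U$
over $M$ is the index of this algebra, so $r$ divides $\#\Gamma$. If
$M/F$ is unramified then $r=1$, because the factor set consists of
units.

Let $T$ be a lattice stable under $\O_M$ and $L$. By Lemma \ref{parity},
$M$ is unitary, and $\delta_M(T)$ is odd for every compatible
alternating form. Put $F_0=M_0^\Gamma$. Multiplying $h$ by a uniformizer
of $F_0$ adds $r\,e(M_0/F_0)$ to $\delta_M(T)$, so this power of $\ell$
is even. Hence $\ell=2$. Moreover $M_0/F_0$ is ramified, since otherwise
both factors would be $1$.

Next, $\delta_E(T)/\delta_M(T)=\dim_kk_M/\dim_kk_E$ is a power of $2$,
and $\delta_E(T)$ is odd by Lemma \ref{parity}. So $k_E=k_M$. Therefore
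$E$ is unitary and $E_0$ is the maximal unramified subextension of
$M_0/K$.

Let $\Gamma'$ be generated by $\Gamma$ and the involution. Then $M/F_0$
is a ramified Galois algebra with group $\Gamma'$. Choose
$\gamma\in\Gamma'$ of order $2$ acting trivially on $k_M$. The elements
of $M^*$ fixed by $\gamma$ have even valuation $v$. Since $\gamma$ is
trivial on $E$, it is non-trivial on $A$. Write $A=\langle\zeta\rangle$
and $\#A=2^n$. Then $n\ge2$ and $-1\in A$. As $M\ne E$, we have (ii). We
claim that
\begin{equation}
\label{claim}
\gamma(\zeta)=\zeta^{-1}\quad\text{and}\quad v(1-\zeta)\text{ is odd.}
\end{equation}
The inertia group $I$ of $M_1/K$ embeds in $(\Z/2^n\Z)^*$, and
\begin{equation}
\label{val}
v(1-\zeta)=e/[(\Z/2^n\Z)^*:I].
\end{equation}

{\em Step 2.} Suppose that (\ref{claim}) is false. We construct a
$\Gamma'$-stable group $B$, with $A\subseteq B\subseteq M^*$, such that
\begin{enumerate}
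\item[(a)] every $\gamma$-fixed element of $A$ is $w\gamma(w)$ for some
$w\in B$;
\item[(b)] if $t\in M^*$ and $\gamma(t)\in Bt$, then $v(t)$ is even.
\end{enumerate}
For (b) it is enough that $B^1=\{w\in B\mid w\gamma(w)=1\}$ be generated
by elements $t/\gamma(t)$ with $v(t)$ even.

If $\gamma(\zeta)\ne\zeta^{-1}$, then $n\ge3$ and $\gamma(\zeta)$ is
$-\zeta$ or $-\zeta^{-1}$. In both cases $\zeta\gamma(\zeta)$ generates
the $\gamma$-fixed elements of $A$, and $\zeta/\gamma(\zeta)$ generates
the $w\in A$ with $w\gamma(w)=1$. So we take $B=A$.

If $\gamma(\zeta)=\zeta^{-1}$, then $v(1+\zeta)=v(1-\zeta)$ is even. By
(\ref{val}) $e$ is even, so $K$ splits the quaternion algebra $(-1,-1)$,
and $-1=\alpha^2+\beta^2$ with $\alpha,\beta\in K$. Let $i\in A$ have
order $4$ and put $u=\alpha+\beta i$. Then $u\gamma(u)=-1$, so $v(u)=0$.
Each element of $\Gamma'$ sends $u$ to $u$ or $-u^{-1}$. Take
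$B=\langle\zeta,u\rangle$. Then (a) holds, and $B^1$ is generated by
$\zeta=(1+\zeta)/\gamma(1+\zeta)$ and $-u^2=u/\gamma(u)$.

{\em Step 3.} We deduce that $\delta_M(T)$ is even, and this
contradiction will prove (\ref{claim}). If $\varpi$ is a uniformizer of
$M_0$, then $\varpi-\gamma(\varpi)$ generates the different of
$M_1/M_1^\gamma$, and has even valuation by (b). By transitivity of the
different, $v(\mathfrak D)$ is even.

The group $L$ acts semilinearly on $D=\bigwedge^r_MU$, and $A$ acts by
scalars lying in $A$. Write $h$ also for the induced form on $D$, which
is hermitian up to sign. Let $x$ generate $\bigwedge^rT$. By
(\ref{delta}) we must show that $v(h(x,x))$ is even. Some $c\in L$ acts
on $M$ either as $z\mapsto\overline{\gamma(z)}$ or as $\gamma$, and then
$c^2\in A$.

In the first case put $t=h(x,cx)$, so that $v(t)=v(h(x,x))$. Then
$\overline{\gamma(t)}=h(cx,c^2x)\in A\bar t$, and $v(t)$ is even by (b).

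In the second case $c^2$ acts on $D$ by a $\gamma$-fixed element of $A$,
say $w\gamma(w)$ with $w\in B$. Then $w^{-1}c$ is a $\gamma$-semilinear
involution, so $D$ has a generator $y$ with $cy=wy$. Let $g=1$ if $M$ is
a field, and otherwise let $g\in L$ interchange the factors of $M$. Put
$t=h(y,gy)$. If $y=zx$, then $t=z\overline{g(z)}h(x,gx)$ and
$v(\overline{g(z)})=v(z)$. So $v(t)\equiv v(h(x,x))\pmod2$. The actions
of $c$ and $g$ commute on $E$ and on $A$, so $cg\in Agc$. Therefore
$$\gamma(t)=h(cy,cgy)\in A\,h(wy,g(wy))
=A\,w\overline{g(w)}\,t\subseteq Bt,$$
and again $v(t)$ is even by (b).

{\em Step 4.} By (\ref{claim}) and (\ref{val}), $I$ contains $-1$ and
has index $2^a$. Hence $n\ge a+2$. Since $(\Z/2^n\Z)^*/\{\pm1\}$ is
cyclic, $I$ consists of the classes congruent to $\pm1$ modulo
$2^{a+2}$. So the subfield $K^+_{2^{a+2}}$ of $M_0$ is unramified over
$K$, and lies in $E_0$. As $\Gamma\ne1$, we have $\#L\ge2^{n+1}$, and
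(i) follows. If $L$ is cyclic it centralizes $A$, so
$\gamma\notin\Gamma$. Then $z\mapsto\overline{\gamma(z)}$ lies in
$\Gamma$, which gives (iii).
\end{proof}

\section{Proof of the Embedding Theorem}
\label{embedproof}

Suppose that $G$ has a faithful symplectic module $V$ of dimension $2d$
and does not embed in $\Sp_{2d}(\O_K)$. We must show that $K$ is
exceptional and $2^{a+3}\mid\#G$. We may replace $(G,V)$ by a pair with
the same property in which the group is a subquotient of $G$ and $d$ is
as small as possible.

Then $V$ is not an orthogonal direct sum of $n\ge2$ non-zero subspaces
permuted by $G$. If it were, and the permutation action were
intransitive, $G$ would embed in the product of its images on two
orthogonal complementary submodules. If the action were transitive, $G$
would embed in $G_1\wr S_n$, where $G_1$ is the group induced on one
summand by its stabilizer. Either way, the minimality of $d$ would give
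an embedding of $G$ in $\Sp_{2d}(\O_K)$. Looking at self-adjoint
idempotents, we conclude:
\begin{enumerate}
\item[($*$)] every \'etale subalgebra of $\End_K(V)$ that is normalized
by $G$ and closed under adjoints is a $*$-algebra.
\end{enumerate}
Also $V$ is simple. Otherwise $V=V_0\oplus V_0^*$ with $V_0$ simple and
both summands totally isotropic, and a $G$-stable lattice $T_0$ in $V_0$
gives a $G$-stable self-dual lattice $T_0\oplus T_0^*$.

By ($*$), the Extension Theorem applies to the image $\Lambda$ of
$\O_K[H]$ in $\End_K(V)$. With its notation, put
$$W=P\otimes_{\O_K}K,\qquad U=\Hom_H(W,V).$$
Then $U$ is an $(E,L)$-space and $V\cong W\otimes_EU$ as $G$-modules, so
$U$ is simple. Write the form on $V$ as $\Tr_{E/K}\circ h_V$ with $h_V$
skew-hermitian. Every $H$-invariant sesquilinear form on $W$ is a
multiple of $f$, so
$$h_V(\phi x,\phi'y)=h(\phi,\phi')f(x,y)
\qquad(\phi,\phi'\in U,\ x,y\in W)$$
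defines a form $h$ on $U$. The form $b=\Tr_{E/K}\circ h$ is compatible.
It is alternating if $\varepsilon=1$ and symmetric if $\varepsilon=-1$.
Let $\bar L$ be the image of $L$ in $\GL(U)$. Define $L_0$, $A$ and $M$
as before Proposition \ref{key}, using $\bar L$. The algebra $M$ acts on
$V$ through $U$, and is a $*$-algebra by ($*$).

Suppose $\varepsilon=-1$. Then $\ell$ is odd, $E=E_0$, and $m$ is even.
If $L_0=1$, Galois descent gives $U\cong E$ and $V\cong W$. Then
$(P,\Tr_{E/K}\circ f)$ gives an embedding of $G$ in $\Sp_{2d}(\O_K)$,
which is impossible. So $L_0$ contains a central element $z\ne1$ of
$\bar L$. By Schur's Lemma $z-z^{-1}$ is invertible, so
$b((z-z^{-1})x,y)$ is a compatible alternating form on $U$. Hence
$m'=\dim_EU$ is even, and $U$ is integral by Proposition \ref{key}. We
now use the idea in \cite{SZ} of trading a tensor product for a direct
sum. The module $W\oplus U$ is faithful, it has a $G$-stable lattice
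with a perfect invariant alternating form, and its dimension is
$$(m+m')[E:K]\le mm'[E:K]=2d.$$
This is again impossible.

So $\varepsilon=1$. Since $E/K$ is unramified, tensoring with $(P,f)$
shows:
\begin{enumerate}
\item[($**$)] if $U'$ is an integral $(E,L)$-space, then $W\otimes_EU'$
has a $G$-stable lattice with a perfect invariant alternating form.
\end{enumerate}
Thus $U$ is not integral, and Proposition \ref{key}(i) finishes the
proof.

\section{Proof of the Inertia Theorem}
\label{inertiaproof}

Assume (i). An inertia group for $p$ has the form $H\rtimes L$ with $L$
cyclic, its commutator subgroup is a $p$-group, and its subquotients are
inertia groups for $p$. So we may take $(G,V)$ minimal and keep the
notation of \S\ref{embedproof}. All the conclusions of Proposition
\ref{key} hold for $\bar L$ and $U$; in particular $\ell=2$.

Let $c$ generate $\bar L$, let $N$ be its order, and let $s$ be the
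order of its action on $E$. Then $2s\mid N$, and $c^{s/2}$ acts on $E$
as the involution. Choose $\theta,u\in\O_E^*$ with $\bar\theta=-\theta$
and $u\bar u=c(\theta)/\theta$. Then
$$\prod_{j=0}^{s-1}c^j(u)=\prod_{j=0}^{s/2-1}c^j(u\bar u)
=\bar\theta/\theta=-1,$$
so $x\mapsto u\,c(x)$ defines an action of $\bar L$ on $U'=E$. The form
$\Tr_{E/K}(\theta x\bar y)$ on $\O_E$ shows that $U'$ is integral. By
($**$) we get a homomorphism $G\to\Sp_w(\O_K)$, where $w=m[E:K]\le d$.

Put $\nu=2[K_N^+:K]$, a power of $2$. A companion matrix embeds $\bar L$
in $\SL_2(\O_{K_N^+})$. That group embeds in $\Sp_\nu(\O_K)$: multiply
the determinant form by a generator of the inverse different and take
the trace. The resulting map $G\to\Sp_w(\O_K)\times\Sp_\nu(\O_K)$ is
injective, since its kernel acts trivially on $U$, $U'$ and
$W\otimes_EU'$, hence on $W$ and $V$. So $w+\nu>2d$, and $\nu>d$.

Since $c^{N/2}=-1$, the eigenvalues of $c$ on $U$ are primitive $N$-th
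roots of unity. Their multiplicities are invariant under Galois
conjugation and inversion, so $\nu$ divides $\dim_KU$, which divides
$2d$. Thus $2d=\nu$. Hence $m=1$ and $[E:K]$ is a power of $2$. So $H$
consists of elements of norm $1$ in $E$, and spans $E$. Therefore $H$ is
cyclic of some order $n>1$, and $E_0=K_n^+$. An element of $L$ inverts
$H$, so $H\subseteq[G,G]$ and $n$ is a power of $p$. Then
$[K_n^+:K_p^+]$ is odd, so $E_0=K_p^+$, and (ii) follows from
Proposition \ref{key}(i).

Now assume (ii). Put $\zeta=\zeta_{2^{a+2}}$, $F=K(\zeta)$ and
$F_0=K^+_{2^{a+2}}$. Then $F_0/K$ is unramified, while $2^{a+1}$ divides
$e(F/\Q_2)$. So $F/F_0$ is a ramified quadratic extension, and $1-\zeta$
has odd valuation in $F$. The subgroup $\Gamma$ of $\F_p^*$ generated by
$-1$ and $q^{[F_0:K]}$ has order $s=2[K_p^+:F_0]$, a power of $2$. Let
$j$ generate $\Gamma$, and put
$$G=\langle\xi,c\mid\xi^p=c^{2^{a+2}s}=1,\ c\xi c^{-1}=\xi^j\rangle,
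\qquad L=\langle c\rangle,\qquad 2d=s[F:K].$$
Then $G$ is an inertia group for $p$. Let
$$M=F[X]\Big/\prod_{i\in\Gamma}(X-\zeta_p^i),$$
identify $\xi$ with the class of $X$, and let the involution invert
$\xi$ and $\zeta$. Then $M/F$ is an unramified cyclic Galois algebra,
with group generated by $\sigma:\xi\mapsto\xi^j$. The subalgebra
$E=K[\xi]$ has dimension $2[K_p^+:K]=s[F_0:K]$, so it equals $F_0[\xi]$.
Hence $M=E\otimes_{F_0}F$, both $E$ and $M$ are unitary $*$-algebras,
and $k_E=k_M$.

Choose $u\in M^*$ with $N_{M/F}(u)=\zeta$. Then $G$ acts faithfully on
$M$, with $\xi$ acting by multiplication and $c$ by
$x\mapsto u\sigma(x)$. As $N_{M/F}(u\bar u)=1$, Hilbert's Theorem 90
shows that the solutions of $\sigma(\theta)=u\bar u\theta$ form an
$F$-line spanned by an invertible element. The involution preserves this
line and is non-trivial on $F$, so there is an invertible solution with
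$\bar\theta=-\theta$. The form $\Tr_{M/K}(\theta x\bar y)$ is
$G$-invariant. Thus $G$ embeds in $\Sp_{2d}(K)$.

Let $(V,b)$ be any faithful symplectic $K[G]$-module of dimension $2d$.
Since $1-\zeta$ has odd valuation in $F$, a primitive $2^{a+2}s$-th root
of unity has degree $s$ over $F$, and degree $2d$ over $K$. So $c$
generates a field of degree $2d$ in $\End_K(V)$, and $V$ has dimension
$s$ over $K[c^s]\cong F$. The eigenvalues of $\xi$ on this $F$-space are
permuted by $\Gamma$, so they form one free orbit. After changing the
choice of $\zeta$ and $\zeta_p$, we may therefore regard $V$ as an
$(M,L)$-space of rank one on which $c^s=\zeta$. The form
$b=\Tr_{M/K}\circ h$ is compatible.

Let $T=\O_Mx$ be a stable lattice and put $t=h(x,c^{s/2}x)$. Let
$\gamma$ be the automorphism of $M$ that fixes $E$ and inverts $\zeta$.
Then
$$\overline{\gamma(t)}=\sigma^{s/2}(t)=h(c^{s/2}x,\zeta x)
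=-\bar\zeta\bar t.$$
So $\gamma$ fixes $(1-\zeta)t$, and $v(h(x,x))=v(t)$ is odd. The
different $\mathfrak D$ is generated by that of $F/F_0$, hence by an
element of $\sqrt{-1}\,F_0$, so $v(\mathfrak D)$ is even. By
(\ref{delta}), $\delta_E(T)=\delta_M(T)$ is odd. As $\O_E=\O_K[\xi]$,
Lemma \ref{parity} shows that no $G$-stable lattice is self-dual. Thus
$G$ does not embed in $\Sp_{2d}(\O_K)$, and (i) holds.

For $K=\Q_2$, condition (ii) says that the order of $2$ modulo $p$ is a
power of $2$, i.e., that $p$ divides a Fermat number. Finally, let $K$
be any exceptional field. Then $n=[K^+_{2^{a+2}}:K]$ is a power of $2$,
and for a prime $p$ dividing $q^n+1$ we have $K_p^+=K^+_{2^{a+2}}$. Then
$s=2$ and $\#G=2^{a+3}p$, so the Embedding Theorem is sharp.

\section{Proof of the Conjugacy Theorem}
\label{conjproof}

Clearly (i) implies (ii). Assume (iii). It is known that self-dual
lattices appear after a ramified base change (see the introduction to
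\cite{SZcomp}), and we reduce to that situation. Let $\Omega$ be the
field generated over $\Q_\ell$ by all roots of unity, and put
$K'=K\cap\Omega$. Let $n$ be the largest power of $2$ dividing $\ell-1$,
so that $2n\mid e$. Then $K$ contains an $n$-th root of $\omega\ell$ for
some root of unity $\omega$. This root lies in $K'$, because
$\Q_\ell(\zeta_\ell)$ contains an $(\ell-1)$-th root of $-\ell$. Since
$e(K'/\Q_\ell)$ divides $(\ell-1)\ell^i$ for some $i$, its $2$-part is
$n$. Thus $e(K/K')=2j$ is even. By Yamada's theorem (Chap.~4 of
\cite{Yamada}), the Schur index over $K'$ of an irreducible character of
a finite group divides $(\ell-1)/\gcd(\ell-1,e(K'/\Q_\ell))$, so it is
odd.

Let $G$ be a finite group and $V$ a symplectic $K[G]$-module. We need a
$G$-stable lattice with a perfect invariant alternating form. Splitting
$V$ orthogonally and treating summands $V_0\oplus V_0^*$ as in
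\S\ref{embedproof}, we may assume $V$ is simple. Let $V'$ be a simple
$K'[G]$-module with $V\subseteq V'\otimes K$. The center $Z$ of
$\End_G(V')$ embeds in $\Omega$, so $Z\otimes_{K'}K$ is a field and
$V'\otimes K$ is a sum of copies of $V$. Hence $V'$ has a non-zero
invariant alternating form, and is symplectic. The local division
algebra $\End_G(V')$ is then isomorphic to its opposite, so its index is
at most $2$. The index is odd, so $\End_G(V')=Z$ and
$V'\otimes K\cong V$.

Let $T'$ be maximal among the $G$-stable lattices in $V'$ that are
contained in their duals. As in Lemma \ref{parity}, a uniformizer of
$K'$ kills $(T')^\#/T'$. So if $T=T'\otimes\O_K$, then $T^\#/T$ is free
over $\O_K/\pi^{2j}\O_K$, and $T+\pi^jT^\#$ is self-dual. This proves
(i).

It remains to disprove (ii) when $2^a\mid\ell-1$. Put $F=K_\ell^+$, let
$q_0$ be the order of its residue field, and let
$$M=F[X]/(X^2-(\zeta_\ell+\zeta_\ell^{-1})X+1).$$
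Write $\zeta$ for the class of $X$. Then $M=K[\zeta]$ is a $*$-algebra,
with $\bar\zeta=\zeta^{-1}$ and $M_0=F$.

\medskip
{\em Case 1: $M$ is not unitary.} Then $M/F$ is a tamely ramified
quadratic extension. We use the obstruction in Proposition 6.1 of
\cite{SZcomp}. Let $D$ be the dihedral group of order $2\ell$ generated
by $\zeta$ and the involution, acting on $M$. Let $Q\subset\SL_2(F)$ be
the group generated by the maps $x\mapsto\omega x$ and
$x\mapsto c\bar x$ of the unramified quadratic extension of $F$, where
$\omega$ has order $q_0+1$ and $c\bar c=-1$. Then $M\otimes_FF^2$ is a
faithful symplectic module for the solvable group $G=D\times Q$.

The faithful simple $K[D]$-modules are the modules $M$, for the various
choices of $\zeta_\ell$. They have endomorphism field $F$, and all their
invariant bilinear forms are symmetric. So they occur with even
multiplicity in a symplectic module. Hence every faithful symplectic
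$K[G]$-module of dimension $4[F:K]$ is $M\otimes_FY$, where $Y$ is a
symplectic plane over $F$ on which $Q$ acts faithfully, and the form is
$$b(x\otimes y,x'\otimes y')=\Tr_{M/K}(x\bar x'\langle y,y'\rangle).$$
Let $T_Y$ be a $Q$-stable $\O_F$-lattice in $Y$, and $\mathfrak p$ the
maximal ideal of $\O_M$. The different of $M/K$ is an odd power of
$\mathfrak p$, so some $T=\mathfrak p^i\otimes T_Y$ has
$T^\#=\mathfrak p^{i-1}\otimes T_Y$. Then $T^\#/T$ has $q_0^2$ elements,
and $\omega$ acts on it with an eigenvalue of order $q_0+1$. This
eigenvalue generates $\F_{q_0^2}$ over $\F_\ell$, so $T^\#/T$ is a
simple $Q$-module. By Lemma \ref{between}, no $G$-stable lattice is
self-dual.

\medskip
{\em Case 2: $M$ is unitary.} By Abhyankar's Lemma,
$v(1-\zeta)=e/\gcd(e,\ell-1)$, which is odd. Put
$\theta=\zeta-\zeta^{-1}$. Let $\mu$ be the group of $z\in M^*$ of
finite order prime to $\ell$ with $z\bar z=1$. Then $\mu$ spans $k_M$
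over $\F_\ell$ unless $k_M=\F_3\times\F_3$. Indeed, an element of order
$q_0+1$ generates $\F_{q_0^2}$, and a generator of $\F_{q_0}^*$ is
conjugate to its inverse over $\F_\ell$ only if $q_0=3$.

Our group comes from the Weil representation. On the space $V$ of
functions $\phi:\F_\ell\to M$, put
$h(\phi,\phi')=\sum_t\phi(t)\overline{\phi'(t)}$ and
$$(X\phi)(t)=\phi(t+1),\quad(Y\phi)(t)=\zeta^t\phi(t),\quad
(\mathcal F\phi)(s)=\sum_t\zeta^{st}\phi(t).$$
If $\ell\ge5$, choose a generator $n$ of $\F_\ell^*$. Since $v(\ell)$ is
even, there is $c\in M$ with $c\bar c=-1/\ell$. Put
$$(S\phi)(t)=\phi(nt),\qquad g\phi=c\mathcal F\bar\phi.$$
If $\ell=3$, choose $c\in\O_M^*$ with $c\bar c=-1$, and put
$$S=\theta^{-1}\mathcal F,\qquad g\phi=c\bar\phi.$$
In both cases $S$ and $g$ normalize the Heisenberg group
$N=\langle X,Y\rangle$, through automorphisms that do not depend on the
choice of $\zeta_\ell$. The operator $S$ has order prime to $\ell$, $g$
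inverts $S$ and $\mu$, and $g^2=-1$. So $G=\langle\mu,N,S,g\rangle$ is
finite and solvable. The form $h$ is invariant under $\mu$, $N$ and $S$,
and $h(g\phi,g\phi')=-\overline{h(\phi,\phi')}$. Thus $G$ preserves the
alternating forms
$$b_\lambda=\Tr_{M/K}(\lambda\theta h),\qquad\lambda\in F^*.$$
The centralizer of $N$ in $\End_K(V)$ is $M$, so these are all the
non-degenerate $N$-invariant alternating forms.

Let $\rho$ be any faithful symplectic representation of $G$ of dimension
$\dim_KV=\ell\dim_KM$. A generator of the center of $N$ has at least
$\dim_KM$ eigenvalues different from $1$, each of multiplicity at least
$\ell$. So, after changing $\zeta_\ell$, we may assume that $\rho$ acts
on $V$ with $\rho(X)=X$ and $\rho(Y)=Y$. Then $\rho(\mu)=\mu$,
$\rho(S)\in\mu S$, and $\rho(g)=zg$ with $z\in M$ and $z\bar z=1$.
Writing $z=w/\bar w$, we get $\rho(G)=wGw^{-1}$. It is therefore enough
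to suppose that $G$ stabilizes a lattice that is self-dual for some
$b_\lambda$, and to derive a contradiction.

Suppose $\ell\ge5$. Let $T$ be maximal among the lattices stable under
$G$ and $\O_M$ with $T\subseteq T^\#$. As in Lemma \ref{parity},
$T^\#/T$ is a $k_M$-module, so its $\mu$-stable subgroups are
$\O_M$-stable. By Lemma \ref{between}, $T=T^\#$. Hence some multiple of
the $M$-bilinear form
$$h(\phi,g\phi')=\bar c\sum_{s,t}\zeta^{-st}\phi(s)\phi'(t)$$
is perfect on $T$. The operator $S$ is self-adjoint for this form and
has order $\ell-1$, so $T$ is the orthogonal sum of its intersections
with the eigenspaces of $S$. Each non-trivial character
$\chi:\F_\ell^*\to\Z_\ell^*$, extended by $\chi(0)=0$, spans an
eigenspace. So the valuations of the Gauss sums
$\sum_t\chi(t)\zeta^{-t}$, for $\chi\ne1$, all have the same parity. But
by Stickelberger's theorem (Proposition 6.13 of \cite{Wash}) these
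valuations are $j\,v(1-\zeta)$ for $1\le j\le\ell-2$. This is a
contradiction.

Suppose $\ell=3$, so that $F=K$ and $\theta^2=-3$. Then $S^2$ is $-1$ on
the space $V^+$ of even functions and $1$ on the space $V^-$ of odd
functions. So each of these contains a self-dual lattice stable under
$J=\langle\mu,S,g\rangle$.

Let $T^-$ be the lattice of odd $\O_M$-valued functions. The form $h$ is
perfect on $T^-$, and $T^-/\pi T^-\cong k_M$ is a simple $k[J]$-module
(when $k_M=\F_3\times\F_3$, this is because $g^2=-1$). Applying Lemma
\ref{between} to a multiple of $T^-$, we see that $v(\lambda\theta)$ is
even. So $v(\lambda)$ is odd.

Let $\phi_0$ be the characteristic function of $0$, write
$(\alpha,\beta)$ for $\alpha\phi_0+\beta S\phi_0$, and let $T^+$ be the
lattice $\O_M^2$ in these coordinates on $V^+$. On $T^+$ we have
$$S(\alpha,\beta)=(-\beta,\alpha),\qquad
g(\alpha,\beta)=(c\bar\alpha,-c\bar\beta),$$
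$$\theta h((\alpha,\beta),(\alpha',\beta'))\equiv
\beta\bar\alpha'-\alpha\bar\beta'\pmod\pi.$$
Since $v(\lambda)$ is odd, a multiple $T$ of $T^+$ has
$T^\#=\pi^{-1}T$. Lemma \ref{between} then gives a non-zero
$x=(\alpha,\beta)\in k_M^2$ that is orthogonal to $Jx$ for the trace of
the last form. Pairing $x$ with $Sx$, $zgx$ and $zSgx$, for $z\in\mu$,
we get
$$\alpha\bar\alpha+\beta\bar\beta=0,\qquad
\Tr(\bar z\bar c\alpha\beta)=0,\qquad
\Tr(\bar z\bar c(\alpha^2-\beta^2))=0.$$
If $\mu$ spans $k_M$, then $\alpha\beta=0$ and $\alpha^2=\beta^2$, so
$x=0$. Otherwise $k_M=\F_3\times\F_3$ and $c\equiv\pm(1,-1)$. In
components, the last two equations say that
$$(\alpha_1+\beta_1\sqrt{-1})^2=(\alpha_2+\beta_2\sqrt{-1})^2
\quad\text{in }\F_9.$$
So $(\alpha_2,\beta_2)=\pm(\alpha_1,\beta_1)$, and the first equation
becomes $\alpha_1^2+\beta_1^2=0$ in $\F_3$. Again $x=0$, and this
contradiction completes the proof.

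\begin{thebibliography}{9}

\bibitem{BT} E.\ Bayer-Fluckiger and L.\ Taelman, {\em Automorphisms of
even unimodular lattices and equivariant Witt groups}, J.\ Eur.\ Math.\
Soc.\ {\bf 22} (2020), 3467--3490; arXiv:1708.05540.

\bibitem{Isaacs} I.\ M.\ Isaacs, Character theory of finite groups,
Academic Press, 1976.

\bibitem{Roq} P.\ Roquette, {\em Realisierung von Darstellungen
endlicher nilpotenter Gruppen}, Arch.\ Math.\ {\bf 9} (1958), 241--250.

\bibitem{SerreRep} J-P.\ Serre, Linear representations of finite groups,
Springer, 1977.

\bibitem{SZAl} A.\ Silverberg and Yu.\ G.\ Zarhin, {\em Subgroups of
inertia groups arising from abelian varieties}, J.\ Algebra {\bf 209}
(1998), 94--107.

\bibitem{SZcomp} A.\ Silverberg and Yu.\ G.\ Zarhin, {\em Polarizations
on abelian varieties and self-dual $\ell$-adic representations of
inertia groups}, Compositio Math.\ {\bf 126} (2001), 25--45;
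arXiv:math/9902164.

\bibitem{SZ} A.\ Silverberg and Yu.\ G.\ Zarhin, {\em Symplectic
representations of inertia groups}, J.\ Algebra {\bf 238} (2001),
400--410; arXiv:math/0009024.

\bibitem{Wash} L.\ C.\ Washington, Introduction to cyclotomic fields,
2nd ed., Springer, 1997.

\bibitem{Yamada} T.\ Yamada, The Schur subgroup of the Brauer group,
Lecture Notes in Math.\ {\bf 397}, Springer, 1974.

\end{thebibliography}

\end{document}
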